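\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Cubes with one term missing, by hand]{A proof by hand of Pratt's theorem on cubes from products with one term missing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11D41, 11G05, 11G50}
\keywords{Products of terms in arithmetic progression, sums of two cubes, canonical height, Dem'janenko--Manin method}

\begin{document}

\begin{abstract}
Pratt found all primitive arithmetic progressions of length $5\leq k\leq 11$ in which the product of all terms but one is a nonzero cube. His proof combines a computer search through millions of coefficient vectors, a theorem of Hajdu, Tengely, and Tijdeman, and elliptic curve Chabauty over a cubic field. We give a proof that needs none of these and can be checked by hand. It uses only the basic theory of elliptic curves over $\mathbb{Q}$ and twenty entries of Selmer's tables for $X^3+Y^3=DZ^3$.
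\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Erd\H{o}s and Selfridge \cite{ES}, the number $n(n+1)\cdots(n+k-1)$ is not a perfect power when $n\geq 1$ and $k\geq 2$. Much later work asks what happens when the factors run through a primitive arithmetic progression, and when a few of them are left out. For very long progressions, see the recent papers of Pratt \cite{Pra26} and Xu \cite{Xu}.

Short progressions have sporadic solutions. Hajdu, Tengely, and Tijdeman \cite{HTT} found the cubes among complete products of length $3\leq k\leq 38$. Bennett \cite{Ben} studied products with one term left out for $5\leq k\leq 8$. Pratt \cite[Theorem 1.1]{Pra25} completed and extended the cubic case of Bennett's work, as follows.

\begin{theorem}\label{thm:main}
Let $k,i$ be integers with $5\leq k\leq 11$ and $0\leq i\leq k-1$, and let $n\neq 0$ and $d\geq 1$ be coprime integers. Then
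\begin{align}\label{eq:main}
\prod_{\substack{j=0\\ j\neq i}}^{k-1}(n+jd)=y^3
\end{align}
holds for some nonzero integer $y$ if and only if $(k,i,n,d)$ is one of
\begin{gather*}
(5,0,-14,5),\quad (5,0,-11,5),\quad (5,4,-9,5),\quad (5,4,-6,5),\\
(5,1,-8,3),\quad (5,3,-4,3),\quad (7,3,-10,7),\quad (7,3,-32,7).
\end{gather*}
\end{theorem}

From this Pratt deduced the answer to a question of Das, Laishram, Saradha, and Sharma \cite{DLSS}.

\begin{corollary}\label{cor:points}
The rational points with $y\neq 0$ on
\[
y^3=(x+1)(x+2)(x+3)(x+5)(x+6)(x+7)
\]
are $\left(-\frac{17}{7},\frac{120}{49}\right)$ and $\left(-\frac{39}{7},\frac{120}{49}\right)$.
\end{corollary}

Besides a list of elliptic curves of rank zero, the proof in \cite{Pra25} has three substantial parts. The cases $i=0$ and $i=k-1$ are taken from \cite{HTT}. For the other $i$, a computer runs through the possible cube-free parts of the terms, and for $(k,i)=(11,4)$ alone it examines almost fourteen million partial vectors. The case $(k,i)=(7,3)$ is then moved to an elliptic curve of rank two over $\mathbb{Q}(\sqrt[3]{5})$ and finished in Magma, by elliptic curve Chabauty and the Mordell--Weil sieve.

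We prove Theorem \ref{thm:main} without any of the three. The saving comes from using curves of rank one as well as curves of rank zero. Any three terms of the progression give a rational point on a cubic curve. If two sets of three terms give points on the same curve, the naive heights of these points have bounded ratio. On a curve of rank one, however, the heights grow like $\theta^{m^2}$. Together with the pigeonhole principle, this disposes of every solution in which four out of five consecutive terms have the form $2^a3^bx^3$, whatever $k$ and $i$ are. It also replaces the Chabauty computation. Some case analysis remains, but all of it is printed below.

Several of the ideas are not new. Discarding triples of terms that lead to curves of rank zero is the method of \cite{Ben,HTT,Pra25}. The comparison of cubic residues modulo $7$ and $9$ appears in \cite[pp.~221--223]{HTT}, and Das \cite{Das} has developed it in the language of characters for complete products. Comparing the heights of two points on a curve of rank one is the method of Dem'janenko \cite{Dem} and Manin \cite{Man}. The duplication formula \eqref{eq:tangent} is classical.

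\subsection{Outline of the paper}

Section \ref{sec:prelim} attaches a cubic curve to each set of three terms, and solves \eqref{eq:main} for a few explicit progressions, which we call small. Section \ref{sec:reduction} uses curves of rank zero to show that any other solution contains one of two configurations. Section \ref{sec:proof} rules out both configurations by comparing heights.

\section{Preliminaries and strategy}\label{sec:prelim}

\begin{proof}[Proof of Corollary \ref{cor:points} assuming Theorem \ref{thm:main}]
Write $x+1=n/d$ in lowest terms with $d\geq 1$. Then $(d^2y)^3$ is the product in \eqref{eq:main} for $(k,i)=(7,3)$, so $d^2y$ is an integer. If $y\neq 0$, then $n\neq 0$, and the theorem gives $d=7$, $n\in\{-10,-32\}$, and $d^2y=120$.
\end{proof}

From now on we fix a solution of \eqref{eq:main}. Put $t_j=n+jd$ for all $j\in\mathbb{Z}$, and put $I=[0,k-1]$, where intervals always consist of integers. The indices in $I\setminus\{i\}$, and their terms, are called \emph{retained}. We are free to translate the indices, and to \emph{reflect} the solution by replacing $t_j$ with $-t_{-j}$. Both operations move $I$ and $i$, and neither changes $d$.

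For nonzero rationals we write $a\sim b$ if $a/b$ is a cube. For retained $j$, let $\alpha_j,\beta_j,\gamma_j,\delta_j\in\mathbb{Z}/3\mathbb{Z}$ be the exponents of $2,3,5,7$ in $t_j$. Statements about these exponents refer only to retained indices. We call a retained index $j$ \emph{good} if $\gamma_j=\delta_j=0$.

\begin{lemma}\label{lem:exponents}
\begin{enumerate}
\item For each prime $p$, the indices $j$ with $p\mid t_j$ lie in one class modulo $p$, and the exponents of $p$ in the retained terms add up to a multiple of $3$.
\item Every retained term satisfies $t_j\sim 2^{\alpha_j}3^{\beta_j}5^{\gamma_j}7^{\delta_j}$.
\item Either $\alpha_j=0$ for all even $j$, or $\alpha_j=0$ for all odd $j$. If $\alpha_j=2$, then $\alpha_{j\pm2}=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every term is coprime to $d$, so $\gcd(t_r,t_s)$ divides $r-s$. Together with \eqref{eq:main}, this gives (1). A prime $p\geq 11$ divides at most one retained term, which gives (2). The first part of (3) follows from (1). If $\alpha_j=2$, then $4\mid t_j$ and $d$ is odd, so $t_{j\pm 2}\equiv 2\pmod 4$.
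\end{proof}

\begin{definition}
A \emph{triple} consists of pairwise coprime nonzero integers $(A,B,C)$ with $A+B+C=0$. Its \emph{height} is $\max(|A|,|B|,|C|)$, and its \emph{invariant} is the positive cube-free integer $D$ with $D\sim ABC$. Two triples are \emph{equivalent} if they agree up to order and a common sign.
\end{definition}

For distinct retained indices $r,s,u$, the three numbers
\[
(s-u)t_r,\qquad (u-r)t_s,\qquad (r-s)t_u
\]
add up to zero. Dividing by their greatest common divisor gives a triple $T_{rsu}$, whose invariant is
\[
D_{rsu}\sim (r-s)(s-u)(u-r)\,t_rt_st_u .
\]
Permuting $r,s,u$ gives an equivalent triple.

Up to sign, the triples of invariant $D$ are the rational points with $W\neq 0$ on the smooth plane cubic
\[
\Gamma_D:\quad A+B+C=0,\qquad ABC=DW^3 .
\]
The three points with $W=0$ are collinear flexes. We take the one with $C=0$ as the origin, so that they form a subgroup of order three. The map
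\[
(X:Y:Z)\mapsto (X^3:Y^3:-DZ^3:-XYZ)
\]
is an isogeny from the curve $X^3+Y^3=DZ^3$ to $\Gamma_D$, so the two curves have the same rank. Selmer \cite{Sel51,Sel54} tabulated these ranks for cube-free $D\leq 500$. We quote the following entries.

\begin{lemma}[Selmer]\label{lem:selmer}
The elliptic curve $X^3+Y^3=DZ^3$ over $\mathbb{Q}$ has rank one for $D\in\{6,9,12\}$, and rank zero for $D$ in
\[
\mathcal{R}=\{1,2,3,4,5,10,14,18,25,36,45,60,100,150,175,225,300\}.
\]
\end{lemma}

The next lemma serves for both ranks.

\begin{lemma}\label{lem:doubling}
Let $P\in\Gamma_D(\mathbb{Q})$ correspond to a triple of height $H\geq 3$. Then $-2P$ corresponds to a triple of height $H^*>H$. In particular, $P$ has infinite order. If $3\mid D$, then $H^4\leq H^*\leq\frac{27}{16}H^4$.
\end{lemma}
\begin{proof}
The tangent at $P=(A:B:C:W)$ meets $\Gamma_D$ again at the point $-2P$, with coordinates
\begin{align}\label{eq:tangent}
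A^*=A(B-C)^3,\qquad B^*=B(C-A)^3,\qquad C^*=C(A-B)^3,
\end{align}
and $W^*=W(A-B)(B-C)(C-A)$. A prime dividing $A$ does not divide $B^*$, and similarly for $B$ and $C$. So a prime $p$ dividing all of $A^*,B^*,C^*$ satisfies $A\equiv B\equiv C\not\equiv 0\pmod p$. This forces $p=3$ and $3\nmid D$. Since $A,B,C$ cannot all be congruent modulo $9$, we see that $\gcd(A^*,B^*,C^*)$ divides $27$, and equals $1$ if $3\mid D$.

To estimate the largest of $|A^*|,|B^*|,|C^*|$ we may assume $A>B>0$, so that $H=A+B$. Then $B^*$ and $C^*$ are negative, and the largest is
\[
A^*=(1-b)(1+b)^3H^4,\qquad b=B/H .
\]
The function $(1-b)(1+b)^3$ increases from $1$ to $\frac{27}{16}$ as $b$ goes from $0$ to $\frac12$. This gives the bounds when $3\mid D$, and it gives $H^*>H^4/27\geq H$ in all cases.
\end{proof}

We call the solution \emph{small} if $d\in\{1,2,3,5,7\}$ and some retained term has absolute value $2$, $3$, or $4$. Our strategy is to show that every solution is small. The next lemma shows that this suffices.

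\begin{lemma}\label{lem:small}
The small solutions are exactly those listed in Theorem \ref{thm:main}.
\end{lemma}
\begin{proof}
A term cannot be retained if it is zero, or if a prime $p\geq 11$ divides it exactly once. We put such terms in brackets. At most one of them has its index in $I$. So, after a reflection, the retained terms of a small solution lie in one of these rows:
\[
\begin{array}{c|l}
d & \\ \hline
1 & [-11],-10,\ldots,-1,[0],1,\ldots,10,[11],12,[13]\\
2 & [-13],[-11],-9,-7,\ldots,7,9,[11],[13]\\
3 & [-19],-16,[-13],-10,-7,-4,-1,2,5,8,[11],14,[17]\\
5 & [-29],-24,[-19],-14,-9,-4,1,6,[11],16,21,[26]\\
5 & [-23],-18,[-13],-8,-3,2,7,12,[17],[22]\\
7 & [-37],-30,[-23],-16,-9,-2,5,12,[19],[26]\\
7 & [-31],-24,[-17],-10,-3,4,[11],18,25,32,[39]
\end{array}
\]
In each row at most two multiples of $5$, and at most two multiples of $7$, can be retained. No unbracketed entry is divisible by $49$, and only $25$ is divisible by $25$. By Lemma \ref{lem:exponents}(1), no multiple of $5$ or $7$ is retained, unless both $-10$ and $25$ are retained in the last row. In that event the retained terms are $-10,-3,4,18,25$ and possibly $32$. The product is $2\cdot 30^3$ without $32$, and $120^3$ with it.

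Otherwise the retained terms have no prime factor other than $2$ and $3$. There are at least four of them, with at most one gap. In the first row they lie in $\{\pm1,\pm2,\pm3,\pm4\}$ or in $\{1,2,3,4,6\}$, so the same reasoning excludes multiples of $3$ there. The candidates left are
\begin{gather*}
\{-2,-1,1,2\},\quad \{-3,-1,1,3\},\quad \{-4,-1,2,8\},\\
\{-9,-4,1,6\},\quad \{-4,1,6,16\},\quad \{-9,-4,1,6,16\},\\
\{-18,-8,-3,2\},\quad \{-8,-3,2,12\},\quad \{-16,-9,-2,12\}.
\end{gather*}
Only $\{-4,-1,2,8\}$ and $\{-9,-4,1,6\}$ give cubes, and for the second the omitted term may be at either end. We obtain $(k,i,n,d)=(7,3,-10,7)$, $(5,3,-4,3)$, $(5,0,-14,5)$, $(5,4,-9,5)$, and their four reflections.
\end{proof}

\begin{lemma}\label{lem:rank zero}
Let $r<s<u$ be retained indices with $D_{rsu}\in\mathcal{R}$. Then $D_{rsu}=2$. If in addition $u-r\leq 4$ or $s-r=u-s=3$, then the solution is small.
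\end{lemma}
\begin{proof}
By Lemmas \ref{lem:selmer} and \ref{lem:doubling}, the triple $T_{rsu}$ has height $2$, so it is equivalent to $(1,1,-2)$. Each of the three positions of $-2$ determines the ratios $t_r:t_s:t_u$. These determine the terms, since $d\geq 1$ and $\gcd(t_r,d)=1$. The ratios $1:1:1$ are impossible. Up to reflection we find:
\[
\begin{array}{c|l}
(s-r,u-s) & (t_r,t_s,t_u)\\ \hline
(1,1)\text{ or }(3,3) & (-2,1,4)\\
(2,2) & (-4,2,8)\\
(1,2) & (3,4,6),\ (-3,-1,3),\ (-3,2,12)\\
(1,3) & (2,3,6),\ (-8,-3,12),\ (-4,3,24)
\end{array}
\]
In every case the solution is small.
\end{proof}

The cube-free integers with no prime factor above $3$ are the nine divisors of $36$. Hence, for a solution that is not small,
\begin{align}\label{eq:three values}
D_{rsu}\in\{6,9,12\}\quad\text{whenever $r<s<u$ are good and $u-r\leq 4$.}
\end{align}

\section{Reducing Theorem \ref{thm:main} to two configurations}\label{sec:reduction}

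\begin{proposition}\label{prop:reduction}
A solution that is not small satisfies one of the following.
\begin{itemize}
\item[(a)] Some five consecutive integers include four good indices.
\item[(b)] After translating and perhaps reflecting, $-1,0,1,3,4$ are retained and
\[
t_{-1}\sim 4,\qquad t_0\sim 25,\qquad t_1\sim 18,\qquad t_3\sim 4,\qquad t_4\sim 3 .
\]
\end{itemize}
\end{proposition}

Throughout this section we assume that the solution is not small and that (a) fails. Among five consecutive indices at most one has $\gamma_j\neq 0$. This has the following consequence.
\begin{itemize}
\item[($\dagger$)] If five consecutive indices in $I$ include none with $\delta_j\neq 0$, then they include $i$ and exactly one retained index with $\gamma_j\neq 0$.
\end{itemize}
We first show that every $\delta_j$ is zero, and then deduce (b).

\subsection{Some $\delta_j$ is nonzero}

By Lemma \ref{lem:exponents}(1) exactly two of the $\delta_j$ are nonzero, and we may take them to be $\delta_0$ and $\delta_7$. Then $[0,7]\subseteq I\subseteq[-3,10]$. Applying ($\dagger$) to $[1,5]$ and $[2,6]$, we find that $2\leq i\leq 5$, and that exactly one retained $c\in[1,5]$ has $\gamma_c\neq 0$. Lemma \ref{lem:exponents}(1) also gives $\gamma_1+\gamma_6=0$.

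For $q=7,9$, let $\chi_q:(\mathbb{Z}/q\mathbb{Z})^\times\to\mathbb{Z}/3\mathbb{Z}$ be the homomorphism that sends $\pm1,\pm2,\pm4$ to $0,1,2$. We have $t_j\equiv jd\pmod 7$. So for retained $j\neq 0,7$, Lemma \ref{lem:exponents}(2) gives
\begin{equation}\label{eq:characters}
\begin{aligned}
\alpha_j-\beta_j+\gamma_j&=\chi_7(d)+\chi_7(j),\\
\alpha_j-\gamma_j&=\chi_9(t_j)\qquad\text{if }3\nmid t_j .
\end{aligned}
\end{equation}

Suppose first that $3\mid d$. Then $t_j\equiv t_0(1+d/t_0)^j\pmod 9$, so $\chi_9(t_j)$ is an affine function of $j$. Subtracting the equations \eqref{eq:characters} and using $\gamma_1+\gamma_6=0$, we get $\gamma_j=\lambda(j+1)-\chi_7(j)$ for some constant $\lambda$. At $j=2,3,4,5$ the right side is $2,\,1+\lambda,\,1-\lambda,\,2$. At most one of these values vanishes, whereas at least two of these indices differ from $c$ and $i$. This is a contradiction.

Hence $3\nmid d$, and $t_j\equiv d(x+j)\pmod 9$ for some $x$. The reflection that exchanges $0$ and $7$ replaces $x$ by $2-x$, so we may assume $x\in\{0,1,3,5,7\}$. Define $a,g\in\mathbb{Z}/3\mathbb{Z}$ by $a+g=-\chi_7(d)$ and $a-g=-\chi_9(d)$, and put
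\[
a_j=\alpha_j+a,\qquad g_j=\gamma_j+g .
\]
Then \eqref{eq:characters} says that $a_j+g_j=\chi_7(j)+\beta_j$, and that $a_j-g_j=\chi_9(x+j)$ if $3\nmid x+j$. Also $\beta_j=1$ if $x+j\equiv\pm3\pmod 9$. This gives the following values of $(a_j,g_j)$ at retained indices. The blanks occur where $9\mid t_j$.
{\small
\[
\begin{array}{c|cccccc}
x & j=1 & 2 & 3 & 4 & 5 & 6\\ \hline
1 & (2,1) & (2-g_2,g_2) & (2,0) & (2,0) & (2-g_5,g_5) & (2,1)\\
7 & (0,0) & & (1,1) & (0,2) & (2-g_5,g_5) & (1,2)\\
5 & (1-g_1,g_1) & (1,0) & (1,1) & & (2,2) & (2,1)\\
3 & (1,2) & (0,1) & (-g_3,g_3) & (0,2) & (2,2) & \\
0 & (0,0) & (1,0) & (-g_3,g_3) & (2,0) & (0,1) & (1-g_6,g_6)
\end{array}
\]
}%
We know that $g_j=g$ at the three indices of $[1,5]\setminus\{c,i\}$, that $g_c\neq g$, and that $g_1+g_6=2g$. We take the rows in turn, writing ``parity'' for Lemma \ref{lem:exponents}(3).

\smallskip
\emph{Row $x=1$.} Here $g=1$, so $\{c,i\}=\{3,4\}$ and $a_2=a_5=1$. Then $\alpha_1\neq\alpha_5$ and $\alpha_2\neq\alpha_6$, contrary to parity.

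\emph{Row $x=7$.} Here $g=1$, so $c=1$ and $i=4$. Since $\alpha_1\neq\alpha_3$, parity gives $\alpha_6=0$. Then $\alpha_1=2$ and $\alpha_3=0$, contrary to parity.

\emph{Row $x=5$.} The listed values of $g_2,g_3,g_5$ are distinct, so $c,i\in\{2,3,5\}$. Thus $g=g_1=g_6=1$ and $\{c,i\}=\{2,5\}$. Since $\alpha_1\neq\alpha_3$, the $\alpha_j$ vanish at even indices, which forces $a=2$ and $i=2$. Then $\alpha_3=2$ and $\alpha_5=0$, contrary to parity.

\emph{Row $x=3$.} Here $g=2$, so $c=2$ or $(c,i)=(3,2)$. In the second case $\alpha_1\neq\alpha_5$ gives $\alpha_4=0$. Then $\alpha_5=2$ and $\alpha_3=-g_3\neq 1$, contrary to parity. If $c=2$, then up to cubes and a common factor, the retained terms among $t_1,t_2,t_4,t_5$ are $2,25,1,4$ respectively. Hence $D_{124}=300$ if $4$ is retained, and $D_{125}=300$ if $5$ is retained. Either contradicts Lemma \ref{lem:rank zero}.

\emph{Row $x=0$.} Here $g=0$, so $c=5$ or $(c,i)=(3,5)$. In the second case $\alpha_1\neq\alpha_3$ and $\alpha_2\neq\alpha_4$, contrary to parity. So $c=5$, and $t_j\sim 2^{-a}j$ for retained $j\in[1,6]$. If $i=2$ then $D_{346}=2$, and if $i=4$ then $D_{236}=2$. By Lemma \ref{lem:rank zero} we must have $i=3$.

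Now $\alpha_2\neq\alpha_4$ gives $a=0$, so $\chi_7(d)=\chi_9(d)=0$. Since $2\mid t_2$ and $5\mid t_5$, we have $210\mid t_0$, and a prime $p\leq 7$ divides $t_j$ only if it divides $j$. It follows that
\[
t_j\sim j\quad\text{for every retained $j\in[-2,10]$ other than $0$.}
\]
Indeed, \eqref{eq:characters} gives this for $j=-2,-1,8,9,10$, and $\chi_9(t_7)=\chi_9(7)\neq 0$ gives it for $j=7$. If $-2$ is retained, then $D_{-2,1,4}=2$, contrary to Lemma \ref{lem:rank zero}. So $I$ begins at $-1$ or $0$, and \eqref{eq:main} determines $t_0$ up to cubes:
\[
\begin{array}{c|ccc}
\max I & 7\text{ or }8 & 9 & 10\\ \hline
t_0\sim & 1/210 & 1/70 & 1/700\\
 & D_{017}=175 & D_{027}=14 & D_{027}=175
\end{array}
\]
Each column contradicts Lemma \ref{lem:rank zero}.

\subsection{Every $\delta_j$ is zero}

Now ($\dagger$) applies to any five consecutive indices in $I$. Hence $I\subseteq[i-4,i+4]$, and some $\gamma_j$ is nonzero. By Lemma \ref{lem:exponents}(1) we may translate and reflect so that $\gamma_0=2$ and $\gamma_5=1$. All other retained indices are good, and $1\leq i\leq 4$.

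Since $k\leq 9$, at most three retained terms are divisible by $3$, and at most one is divisible by $9$. By Lemma \ref{lem:exponents}(1), if $t_j$ and $t_{j+3}$ are retained multiples of $3$, then
\begin{align}\label{eq:beta pairs}
(\beta_j,\beta_{j+3})\in\{(1,1),(1,2),(2,1)\}.
\end{align}

The four retained indices in $[0,4]$ give four invariants. We put them in the following order, and record the product of the index differences for each.
\[
\begin{array}{c|cccc|c}
i & \multicolumn{4}{c|}{\text{invariants}} & \text{products of differences}\\ \hline
1 & D_{234} & D_{023} & D_{024} & D_{034} & 2,\ 6,\ 16,\ 12\\
2 & D_{134} & D_{013} & D_{014} & D_{034} & 6,\ 6,\ 12,\ 12\\
3 & D_{124} & D_{012} & D_{014} & D_{024} & 6,\ 2,\ 12,\ 16\\
4 & D_{123} & D_{013} & D_{012} & D_{023} & 2,\ 6,\ 2,\ 6
\end{array}
\]
Let $\mathbf{e}=e_1e_2e_3e_4$ and $\mathbf{f}=f_1f_2f_3f_4$ list the exponents of $2$ and of $3$ in these invariants. We claim that
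\begin{equation}\label{eq:e conditions}
\begin{gathered}
e_1=e_2\quad\text{or}\quad e_3=e_4,\\
e_1+e_2+e_3+e_4\equiv 2,0,2,1\pmod 3\quad\text{for }i=1,2,3,4.
\end{gathered}
\end{equation}
The congruence holds because each term occurs in three of the four invariants. For $i=4$ the first line says that $\alpha_0=\alpha_2$ or $\alpha_1=\alpha_3$, which holds by parity. For $i\leq 3$, if $e_1\neq e_2$ then $\alpha_0\neq\alpha_4$, and so $4\mid t_0$ because $t_0\equiv t_4\pmod 4$. Then $t_1,t_3$ are odd and $t_2\equiv 2\pmod 4$, so $e_3$ and $e_4$ both equal $\alpha_0+\alpha_4+2$. This proves the claim.

The first invariant lies in $\{6,12,9\}$ by \eqref{eq:three values}. Each of the others is $25$ times a divisor of $36$, so it lies in $\{50,75,450,900\}$ by Lemma \ref{lem:rank zero}. Write $N$ for an exponent that may be $1$ or $2$. Then $f_1\neq 0$, and $f_1=1,2$ forces $e_1=N,0$ respectively. For $m\geq 2$, the values $f_m=0,1,2$ force $e_m=1,0,N$ respectively.

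The next two tables list every string $\beta_0\beta_1\beta_2\beta_3\beta_4$ that is supported on one class modulo $3$, satisfies \eqref{eq:beta pairs}, and has $f_1\neq 0$. A star marks the omitted index.
\[
\begin{array}[t]{ccc|c|c}
i=1 & i=3 & i=4 & \mathbf{f} & \mathbf{e}\\ \hline
1{*}010 & 000{*}0 & 1001{*} & 1010 & N101\\
2{*}010 & 100{*}0 & 2001{*} & 1121 & N0N0\\
1{*}020 & 001{*}0 & 1002{*} & 2111 & 0000\\
0{*}001 & 010{*}2 & 0010{*} & 1112 & N00N\\
0{*}200 & & 0200{*} & 2021 & 01N0\\ \hline
0{*}100 & 020{*}1 & 0100{*} & 1211 & NN00\\
0{*}002 & & 0020{*} & 2120 & 00N1\\
 & 200{*}0 & & 1202 & NN1N
\end{array}
\qquad
\begin{array}[t]{c|c|c}
i=2 & \mathbf{f} & \mathbf{e}\\ \hline
00{*}00 & 1111 & N000\\
20{*}10 & 2101 & 0010\\ \hline
10{*}10 & 2020 & 01N1\\
01{*}02 & 1210 & NN01\\
02{*}01 & 1012 & N10N
\end{array}
\]
In each table, the rows of the upper block violate \eqref{eq:e conditions}.

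Consider the row $\mathbf{f}=1202$, where $i=3$ and $\beta_0=2$. Since $I\subseteq[-1,7]$, Lemma \ref{lem:exponents}(1) shows that $6$ is retained and that $t_0t_2t_4t_6\sim 25$. Therefore $D_{026}\sim 150/t_4$ and $D_{046}\sim 150/t_2$. Up to cubes, $t_2$ and $t_4$ are powers of $2$. As $150,300\in\mathcal{R}$, we get $t_2\sim t_4\sim 2$. Then $t_1\sim 1$ and $D_{124}=3$, a contradiction.

In the five remaining rows, \eqref{eq:e conditions} determines $\mathbf{e}$, and it excludes $i=4$ when $\mathbf{f}=2120$. In turn, $\mathbf{e}$ determines the four $\alpha_j$ with $j\in[0,4]$ up to a common constant. Parity restricts the constant and gives $\alpha_5$, while Lemma \ref{lem:exponents}(1) and \eqref{eq:beta pairs} restrict $\beta_5$. This leaves the following possibilities.
\[
\begin{array}{c|c|c|l|l}
i & \mathbf{f} & \mathbf{e} & t_0,\ldots,t_5\text{ up to cubes} & \text{excluded by}\\ \hline
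1 & 1211 & 1100 & 100,*,6,1,4,15 & D_{245}=10\\
1 & 1211 & 1100 & 100,*,6,1,4,45 & D_{345}=45\\
3 & 1211 & 1100 & 100,9,2,*,12,5 & D_{125}=5\\
4 & 1211 & 2200 & 50,3,2,1,*,5 & D_{235}=60\\
1 & 2120 & 0011 & 50,*,2,1,18,5 & D_{235}=60\\
1 & 2120 & 0011 & 25,*,1,4,9,10 & D_{025}=60\\
2 & 2020 & 0111 & 75,1,*,3,4,5 & D_{015}=60\\
2 & 1210 & 1101 & 25,6,*,4,9,10 & D_{135}=60\\
2 & 1012 & 1101 & 25,18,*,4,3,10 &
\end{array}
\]
By Lemma \ref{lem:rank zero}, only the last line can occur. There $I\subseteq[-2,6]$ and $\alpha_1+\alpha_3+\alpha_5=1$. Lemma \ref{lem:exponents}(1) now shows that $-1$ is retained and that $t_{-1}\sim 4$. This is (b), and Proposition \ref{prop:reduction} is proved. \qed

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We call a triple \emph{basic} if it is equivalent to $(1,2,-3)$, $(1,8,-9)$, or $(1,3,-4)$. These have invariants $6$, $9$, and $12$. The other triples with these invariants are large and far apart.

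\begin{proposition}\label{prop:gap}
Let $D\in\{6,9,12\}$. A triple of invariant $D$ that is not basic has height at least $128$. If two such triples are inequivalent, then one has more than $200$ times the height of the other.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:gap}]
By Lemma \ref{lem:small}, it is enough to derive a contradiction from a solution that is not small. We consider the two cases of Proposition \ref{prop:reduction}.

\smallskip
\emph{Case} (a). Let $r,s,u,v$ be the four good indices in any order, and put
\[
\mu=(s-v)(u-r),\qquad \nu=(s-u)(v-r),\qquad \mu-\nu=(s-r)(u-v).
\]
These three integers are nonzero and at most $9$ in absolute value. If $T_{rsu}=(A,B,C)$, then $T_{rsv}$ is proportional to $(\mu A,\nu B,-\mu A-\nu B)$. Moreover,
\[
\mu A+\nu B=(\mu-\nu)A-\nu C=(\nu-\mu)B-\mu C,
\]
and the two smaller of $|A|,|B|,|C|$ add up to the height. So the height of $T_{rsv}$ is at most $9$ times that of $T_{rsu}$. This applies to any two of the four triples formed from $r,s,u,v$.

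We claim that one of the four triples is basic. By \eqref{eq:three values}, two of them have the same invariant, say $T_{rsu}=(A,B,C)$ and $T_{rsv}=(A',B',C')$. If neither is basic, they are equivalent by Proposition \ref{prop:gap}. Then $\mu/\nu=A'B/(AB')$, which is not $1$, is one of
\[
\frac{B}{C},\qquad \frac{C}{A},\qquad \frac{B^2}{A^2},\qquad \frac{B^2}{AC},\qquad \frac{BC}{A^2}.
\]
These fractions are in lowest terms, so two of $|A|,|B|,|C|$ are at most $9$. The height of $T_{rsu}$ is then at most $18$, contrary to Proposition \ref{prop:gap}. This proves the claim. All four triples now have height at most $81$, so all four are basic.

Suppose that three of the indices are consecutive, say $0,1,2$. Then $(t_0,-2t_1,t_2)$ is proportional to a basic triple. Up to reflection, $(t_0,t_1,t_2)$ is therefore one of
\begin{gather*}
(2,3,4),\quad (-1,1,3),\quad (-4,1,6),\quad (1,2,3),\quad (-2,3,8),\\
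(2,9,16),\quad (-1,4,9),\quad (-6,1,8),\quad (-16,1,18).
\end{gather*}
The first seven make the solution small. For the last two, the term at the fourth index is one of $-20,-13,15,22$ or one of $-50,-33,35,52$, so that index is not good.

Otherwise we may take the indices to be $0,1,3,4$. Then $(2t_0,-3t_1,t_3)$ and $(t_1,-3t_3,2t_4)$ are proportional to basic triples. So both $-3t_1/t_3$ and $-t_1/(3t_3)$ are among
\[
2,\quad 3,\quad 8,\quad -3,\quad -4,\quad -9,\quad -\tfrac32,\quad -\tfrac43,\quad -\tfrac98
\]
and their reciprocals. The only such pairs with ratio $9$ are $\pm(3,\frac13)$. Hence $t_1=\pm t_3$, and $d\neq 0$ forces $t_2=0$. Then $d=1$ and $t_4=2$, so the solution is small.

\smallskip
\emph{Case} (b). The numbers $(A,B,C)=(t_1/6,-t_3/2,t_4/3)$ form a triple of invariant $6$, with $3\mid A$ and $2\mid B$. Since $t_4$ is prime to $10$ and $\gcd(t_0,t_4)\mid 4$, the numbers
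\[
(4t_{-1},-5t_0,t_4)=(40A-8C,\ -40A+5C,\ 3C)
\]
also form a triple. Its invariant is again $6$, because $20\cdot 4\cdot 25\cdot 3=6\cdot 10^3$.

Let $H$ and $H'$ be the heights of the first and second triple. Clearly $H'\leq 48H$. In the other direction, $|C|\leq H'/3$ and $40|A|\leq H'+8|C|$, so $H\leq|A|+|C|<H'$. Thus the triples are inequivalent, and Proposition \ref{prop:gap} shows that the first is basic. The conditions $3\mid A$ and $2\mid B$ give $(A,B,C)=\pm(3,-2,-1)$. Then $(t_3,t_4)=\pm(4,-3)$ and $d=7$, so the solution is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
For $P=(A:B:C:W)\in\Gamma_D(\mathbb{Q})$ with $A,B,C$ coprime integers, put $H(P)=\max(|A|,|B|,|C|)$. The function $W/C$ has a double pole at the origin and no other pole, and $(W/C)^3=AB/(DC^2)$. So $\log H$ differs by a bounded amount from $\frac32$ times the logarithmic height of a Weierstrass $x$-coordinate. Hence
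\[
\hat h(P)=\lim_{m\to\infty}4^{-m}\log H\big((-2)^mP\big)
\]
is a positive multiple of the canonical height. In particular $\hat h(mP+Q)=m^2\hat h(P)$ for every integer $m$ and torsion point $Q$ \cite[Theorem VIII.9.3]{Sil}. Since $3\mid D$, we may iterate the bounds in Lemma \ref{lem:doubling}. As $(27/16)^{1/3}<6/5$, we obtain
\begin{align}\label{eq:height comparison}
H(P)\leq e^{\hat h(P)}\leq\tfrac65H(P)\qquad\text{if }W\neq 0 .
\end{align}

Every point with $W\neq 0$ has $H(P)\geq 3$, so the torsion subgroup consists of the three points with $W=0$. The six permutations of $A,B,C$ are distinct automorphisms of the curve, defined over $\mathbb{Q}$, that preserve this subgroup. They are therefore the six maps $P\mapsto\pm P+Q$ with $Q$ torsion.

By Lemma \ref{lem:selmer}, a single point $G$ generates $\Gamma_D(\mathbb{Q})$ modulo torsion. So every triple of invariant $D$ is equivalent to the triple of $mG$ for some $m\geq 1$. Put $H_m=H(mG)$ and $\theta=e^{\hat h(G)}\geq 3$. By \eqref{eq:height comparison},
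\[
\tfrac56\,\theta^{m^2}\leq H_m\leq\theta^{m^2}.
\]
For $m\geq 2$ we have $H_m\geq\frac56\cdot 3^4>9$, so the basic triple belongs to $m=1$. Formula \eqref{eq:tangent} then gives $H_2=128,\,8000,\,375$ for $D=6,9,12$. Finally, for $m'>m\geq 2$,
\[
H_{m'}/H_m\geq\tfrac56\cdot 3^5>200. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben}
M.~A. Bennett, \emph{Powers from products of terms in progressions with gaps}, Acta Arith. (2023).

\bibitem{Das}
P.~Das, \emph{Rational points on cubic Erd\H{o}s--Selfridge curves}, arXiv:2612.43507.

\bibitem{DLSS}
P.~Das, S.~Laishram, N.~Saradha, and D.~Sharma, \emph{Rational solutions to the variants of Erd\H{o}s--Selfridge superelliptic curves}, Int. J. Number Theory \textbf{19} (2023).

\bibitem{Dem}
V.~A. Dem'janenko, \emph{Rational points of a class of algebraic curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{30} (1966), 1373--1396.

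\bibitem{ES}
P.~Erd\H{o}s and J.~L. Selfridge, \emph{The product of consecutive integers is never a power}, Illinois J. Math. \textbf{19} (1975), 292--301.

\bibitem{HTT}
L.~Hajdu, Sz.~Tengely, and R.~Tijdeman, \emph{Cubes in products of terms in arithmetic progression}, Publ. Math. Debrecen \textbf{74} (2009), 215--232.

\bibitem{Man}
Yu.~I. Manin, \emph{The $p$-torsion of elliptic curves is uniformly bounded}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 459--465.

\bibitem{Pra25}
K.~Pratt, \emph{Cubes from products of terms in progression with one term missing}, arXiv:2512.17821.

\bibitem{Pra26}
K.~Pratt, \emph{Perfect powers with small exponents from products of terms in progression}, arXiv:2611.33008.

\bibitem{Sel51}
E.~S. Selmer, \emph{The Diophantine equation $ax^3+by^3+cz^3=0$}, Acta Math. \textbf{85} (1951), 203--362.

\bibitem{Sel54}
E.~S. Selmer, \emph{The Diophantine equation $ax^3+by^3+cz^3=0$. Completion of the tables}, Acta Math. \textbf{92} (1954), 191--197.

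\bibitem{Sil}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, second ed., Graduate Texts in Mathematics, vol.~106, Springer, 2009.

\bibitem{Xu}
S.~Xu, \emph{A conjecture of Erd\H{o}s on products of terms in arithmetic progression}, arXiv:2612.26206.

\end{thebibliography}

\end{document}
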